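\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{The deviation of random matrices on geometric sets \\ in symmetric norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an $m\times n$ matrix with independent, isotropic, $K$-sub-gaussian rows. We extend the matrix deviation inequality of Liaw, Mehrabian, Plan and Vershynin from the Euclidean norm to every symmetric norm on $\R^m$. The bound is the one known for Gaussian matrices, multiplied by $K$ and by an explicit factor that is at most of order $\sqrt{\log m}$ and is often dimension-free. For the Euclidean norm, it recovers the optimal constant $K\sqrt{\log K}$ and improves it to $K$ when fourth moments are bounded. For $\ell_p$ with $p>2$, it improves the known constant $C_pK^{p+2}$ to $K\sqrt{p\log(Kp)}$, which is optimal. The main tool is a uniform deviation inequality for the order statistics of $Ax$. We also show that without symmetry a factor $m^{1/4}$ can be lost, and that this exponent is sharp.
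\end{abstract}

\maketitle

\section{Introduction}

The {\em sub-gaussian norm} $\|Z\|_{\psi_2}$ of a random variable $Z$ is the infimum of all $K>0$ with $\E\exp(Z^2/K^2)\le2$. We call an $m\times n$ random matrix $A$ {\em sub-gaussian} if its rows $A_i$ are independent and
\begin{equation}\label{eq:A}
\|\ip{A_i}{x}\|_{\psi_2}\le K\|x\|_2\quad\text{for all }x\in\R^n,
\end{equation}
and {\em isotropic} if $\E\ip{A_i}{x}^2=\|x\|_2^2$ for all $x$. The rows need not be centered or identically distributed. Their moments are denoted by
$$
\mu_p:=\max_{i\le m}\sup_{\|x\|_2=1}\|\ip{A_i}{x}\|_{L^p}.
$$
For an isotropic, sub-gaussian matrix and $p\ge2$, we have $1\le\mu_p\le CK\sqrt p$. The letters $C,c$ always stand for positive absolute constants.

The {\em Gaussian complexity}, {\em Gaussian width} and {\em radius} of a bounded set $T\subset\R^n$ are
$$
\gamma(T):=\E\sup_{x\in T}|\ip gx|,\qquad w(T):=\E\sup_{x\in T}\ip gx,\qquad \rad(T):=\sup_{x\in T}\|x\|_2,
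$$
where $g\sim N(0,I_n)$. Note that $w(T)+\rad(T)\le3\gamma(T)$. Liaw, Mehrabian, Plan and Vershynin \cite{LMPV} proved that isotropic, sub-gaussian matrices satisfy
\begin{equation}\label{eq:LMPV}
\E\sup_{x\in T}\big|\|Ax\|_2-\sqrt m\|x\|_2\big|\le CK^2\gamma(T).
\end{equation}
Jeong, Li, Plan and Y\i lmaz \cite{JLPY} replaced $K^2$ by $K\sqrt{\log K}$, which is the best possible function of $K$.

For standard Gaussian matrices, the Euclidean norm plays no special role. By a result of Schechtman \cite{Schechtman} (see \cite[Theorem~11.1.5]{HDP}), every norm on $\R^m$ satisfies
\begin{equation}\label{eq:gaussian}
\E\sup_{x\in T}\big|\|Ax\|-\E\|Ax\|\big|\le Cb\,\gamma(T),\quad\text{where } b:=\sup_{\|z\|_2=1}\|z\|.
\end{equation}
Whether this extends to sub-gaussian matrices is asked in \cite[Remark~11.1.9]{HDP}. We obtain such an extension for all {\em symmetric} norms, that is, norms invariant under permutations and sign changes of the coordinates.

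The constant measures how much the gradient of the norm can concentrate on few coordinates. Write $|z|_p:=m^{-1/p}\|z\|_p$, and call $z\in\R^m$ {\em typical} if
\begin{equation}\label{eq:typical}
|z|_1\ge\mu_4^{-2}\quad\text{and}\quad |z|_{3p}\le13\mu_{4p}\ \text{ for all }p\ge1 .
\end{equation}
A {\em norming functional} of $z$ is a vector $a$ of dual norm one with $\ip az=\|z\|$. It satisfies $\|a\|_2\le b$. Denoting by $a_I$ the restriction of $a$ to $I\subset[m]$, we set
\begin{gather*}
\omega(s):=\sup\big\{\|a_I\|_2:\ a\text{ is a norming functional of a typical vector},\ |I|\le me^{-s^2}\big\},\\
\beta:=b+\int_0^\infty\omega(s)\,ds.
\end{gather*}

\begin{theorem}[Deviation in symmetric norms]\label{thm:main}
Let $A$ be an isotropic, sub-gaussian matrix as in \eqref{eq:A}, let $\|\cdot\|$ be a symmetric norm on $\R^m$, and let $T\subset\R^n$ be bounded. Then
$$
\E\sup_{x\in T}\big|\|Ax\|-\E\|Ax\|\big|\le CK\beta\,\gamma(T).
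$$
\end{theorem}

Since $\omega\le b$ and $\omega(s)=0$ for $s>\sqrt{\log m}$, we always have
\begin{equation}\label{eq:beta}
b\le\beta\le b\big(1+\sqrt{\log m}\big).
\end{equation}
For many norms the ratio $\beta/b$ is bounded independently of $m$.

\begin{corollary}[Euclidean and $\ell_p$ norms]\label{cor:lp}
For $A$ and $T$ as in Theorem~\ref{thm:main},
\begin{equation}\label{eq:l2}
\E\sup_{x\in T}\big|\|Ax\|_2-\sqrt m\|x\|_2\big|\le CK\sqrt{\log(2\mu_4)}\,\gamma(T).
\end{equation}
Moreover,
\begin{equation}\label{eq:lp}
\E\sup_{x\in T}\big|\|Ax\|_p-\E\|Ax\|_p\big|\le CK\gamma(T)\cdot
\begin{cases}
m^{1/p-1/2}(2-p)^{-1/2},&1\le p<2,\\
\sqrt{p\log(Kp)},&2\le p<\infty.
\end{cases}
\end{equation}
\end{corollary}

As $\mu_4\le CK$, inequality \eqref{eq:l2} contains both \eqref{eq:LMPV} and its improvement in \cite{JLPY}. It also shows that the linear dependence on $K$, which \cite{LMPV} asked about and which fails in general, holds whenever fourth moments are bounded. The second line of \eqref{eq:lp} is optimal in $K$ and $p$ jointly, and the factor $\sqrt{\log m}$ in \eqref{eq:beta} is needed for $\ell_\infty$; see Section~\ref{s:further}.

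The proof of \eqref{eq:LMPV} expands $\|Ax\|_2^2$ as a sum of independent terms. A general symmetric norm has no such expansion, so we control the shape of the vector $Ax$ itself. Let $z^*$ be the non-increasing rearrangement of $(|z_i|)$. For $1\le r\le m$, consider the set of monotone weights
$$
\cD_r:=\big\{a\in\R^m:\ r^{-1/2}\ge a_1\ge\dots\ge a_m\ge0,\ \|a\|_2\le1\big\}.
$$

\begin{theorem}[Deviation of order statistics]\label{thm:order}
Let $A$ be a sub-gaussian matrix as in \eqref{eq:A}, not necessarily isotropic. Let $T\subset\R^n$ be bounded, $1\le r\le m$ and $u\ge1$. With probability at least $1-e^{-u^2}$,
$$
Z_r:=\sup_{x\in T}\sup_{a\in\cD_r}\big|\ip{a}{(Ax)^*-\E(Ax)^*}\big|\le CK\sqrt{\log(em/r)}\,\big[w(T)+u\rad(T)\big].
$$
\end{theorem}

This theorem is proved in Section~\ref{s:order}. In Section~\ref{s:main} we use it to obtain the following tail bound, which gives Theorem~\ref{thm:main} by integration.

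\begin{theorem}[Deviation in symmetric norms: tail bounds]\label{thm:tail}
In the setting of Theorem~\ref{thm:main}, let $u\ge1$. With probability at least $1-e^{-u^2}$,
$$
\sup_{x\in T}\big|\|Ax\|-\E\|Ax\|\big|\le CK\beta\,\big[w(T)+u\rad(T)\big].
$$
\end{theorem}

Finally, symmetry is essential. Without it the loss is polynomial in $m$, even for matrices with independent bounded entries.

\begin{theorem}[General norms]\label{thm:general}
\begin{enumerate}
\item For every sufficiently large even $m$, there exist a matrix $A$ with $m$ rows and independent, symmetric, unit variance entries bounded by $\sqrt2$, a norm $\|\cdot\|\le\|\cdot\|_2$ invariant under sign changes, and a finite set $T$ with $\gamma(T)\le C$, such that
$$
\E\sup_{x\in T}\big|\|Ax\|-\E\|Ax\|\big|\ge c\,m^{1/4}.
$$
\item For $A$ and $T$ as in Theorem~\ref{thm:main} and for every norm on $\R^m$,
$$
\E\sup_{x\in T}\big|\|Ax\|-\E\|Ax\|\big|\le CKb\,\big(m\log(em)\big)^{1/4}\gamma(T).
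$$
\end{enumerate}
\end{theorem}

\section{Applications}

To use Theorem~\ref{thm:main}, one has to estimate $\omega$. The following consequence of the definition of $\beta$ is convenient: for $L\ge1$,
\begin{equation}\label{eq:rule}
\omega(s)\le bLe^{-s^2/6}\ \text{ for all }s\ge0\quad\Longrightarrow\quad\beta\le Cb\sqrt{\log(eL)}.
\end{equation}
Indeed, use $\omega\le b$ for $s\le\sqrt{6\log L}$ and the hypothesis for larger $s$.

\subsection{The $\ell_p$ norms}

\begin{proof}[Proof of Corollary~\ref{cor:lp}]
Let $p\ge2$, so that $b=1$. The norming functional of $z$ satisfies $|a_i|=(|z_i|/\|z\|_p)^{p-1}$. If $z$ is typical and $|I|\le me^{-s^2}$, H\"older's inequality gives
$$
\|a_I\|_2\le|I|^{1/6}\|a\|_3\le e^{-s^2/6}m^{1/p-1/2}\Big(\frac{|z|_{3(p-1)}}{|z|_p}\Big)^{p-1}\le e^{-s^2/6}\big(13\mu_{4(p-1)}\mu_4^2\big)^{p-1}.
$$
By \eqref{eq:rule}, $\beta\le C\sqrt{p\log(2\mu_{4(p-1)})}\le C\sqrt{p\log(Kp)}$. For $p=2$ the first of these bounds is $C\sqrt{\log(2\mu_4)}$. The centering can be changed to the one in \eqref{eq:l2}, because Theorem~\ref{thm:tail} for the set $\{x\}$ gives
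$$
0\le\sqrt m\|x\|_2-\E\|Ax\|_2\le\big(\operatorname{Var}\|Ax\|_2\big)^{1/2}\le CK\beta\|x\|_2.
$$

For $1\le p<2$ we have $b=m^{1/p-1/2}$, and every $a$ in the dual ball satisfies $\|a_I\|_2\le|I|^{1/p-1/2}$. Hence $\omega(s)\le b\exp(-(2-p)s^2/4)$, and $\beta\le Cb(2-p)^{-1/2}$.
\end{proof}

\subsection{Dimension reduction}
For $T\subset S^{n-1}$ and $0<\eps<1$, inequality \eqref{eq:l2} shows that $A/\sqrt m$ preserves the lengths of all points of $T$ up to a factor $1\pm\eps$, with probability at least $0.99$, once
$$
m\ge CK^2\log(2\mu_4)\,\gamma(T)^2/\eps^2.
$$
If the entries of $A$ are independent, centered and of unit variance, then $\mu_4^4\le\max(3,\max_{ij}\E A_{ij}^4)$. Thus the factor $\log K$ in the corresponding bound of \cite{JLPY} disappears when the entries have bounded fourth moments, however large $K$ is.

\subsection{The largest measurements}
The norm $\|z\|_{(k)}:=\max_{|I|=k}\|z_I\|_2$ measures how much of a signal can be lost when an adversary erases $k$ measurements. Here $b=1$. A norming functional of $z$ is a convex combination of the vectors $z_I/\|z_I\|_2$ over maximizing sets $I$, so $|a_i|\le|z_i|/\|z\|_{(k)}$. Since $\|z\|_{(k)}\ge\sqrt k\,|z|_1$, H\"older's inequality gives $\omega(s)\le13\mu_4^3\sqrt{m/k}\,e^{-s^2/6}$. Therefore
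$$
\E\sup_{x\in T}\big|\|Ax\|_{(k)}-\E\|Ax\|_{(k)}\big|\le CK\sqrt{\log(2\mu_4m/k)}\,\gamma(T).
$$

\subsection{All symmetric norms at once}
One may also choose the norm after seeing $A$. Consider a symmetric norm with $\|\cdot\|\le\|\cdot\|_2$ and $\|e_1\|\le r^{-1/2}$. Then $\|z\|$ is the supremum of $\ip{a}{z^*}$ over the vectors $a=a^*$ in the dual ball, and these vectors lie in $\cD_r$. So $\|Ax\|$ is within $Z_r$ of the number $\|\E(Ax)^*\|$, and hence within $Z_r+\E Z_r$ of its mean. By Theorem~\ref{thm:order}, with probability at least $1-e^{-u^2}$ the bound
$$
\sup_{x\in T}\big|\|Ax\|-\E\|Ax\|\big|\le CK\sqrt{\log(em/r)}\,\big[w(T)+u\rad(T)\big]
$$
holds for all such norms simultaneously. Isotropy is not needed here. Taking $r=1$ covers every symmetric norm up to scaling.

\section{Comparison with known results}

We have already compared \eqref{eq:l2} with \cite{LMPV,JLPY}. The paper \cite{JLPY} also treats $\|BAx\|_2$ for a fixed matrix $B$ and centered $A$. These norms are usually not symmetric, and that statement is not contained in ours. Euclidean deviation inequalities for other models of random matrices appear in \cite{PV,DHUW}.

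Sheu and Wang \cite[Theorem~1.2]{SW} extended \eqref{eq:LMPV} to $\ell_p$ norms, for matrices with i.i.d.\ centered entries of unit variance. They obtained \eqref{eq:gaussian} with $C$ replaced by
$$
C_pK^p\|A_{11}\|_{L^p}^{-(p+2)}\quad(1\le p\le2),\qquad C_pK^{p+2}\quad(2<p<\infty),
$$
where $C_p$ is unspecified. Abdalla and Vershynin \cite{AV} noted that for $p\ge2$ the argument needs only sub-gaussian rows. Corollary~\ref{cor:lp} gives linear dependence on $K$ for $p<2$, and the optimal dimension-free constant for $p\ge2$. We know of no earlier inequality of this kind for general symmetric norms.

The result closest to Theorem~\ref{thm:order} is due to Bartl and Mendelson \cite{BM26}. For i.i.d.\ isotropic, sub-gaussian rows and $T\subset S^{n-1}$, they show that with high probability every sorted vector $Ax$, $x\in T$, is within $\ell_1$ distance $C(K)\sqrt m\,(w(T)+\log^2m)$ of a vector of quantiles. Testing a bound of this form against $a\in\cD_r$ produces the factor $\sqrt{m/r}$, where Theorem~\ref{thm:order} has $\sqrt{\log(em/r)}$. On the other hand, their result allows bounded weights that are not monotone. In Theorem~\ref{thm:order} monotonicity cannot be dropped, since the Euclidean distance between a sorted two-valued sample and its mean can be of order $m^{1/4}$; see \cite{BM22}.

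For a single point $x$, the problem is one of convex concentration. If $X\in\R^m$ has independent coordinates with $\|X_i\|_{\psi_2}\le K$, then every norm satisfies
\begin{equation}\label{eq:convex}
\big\|\,\|X\|-\E\|X\|\,\big\|_{\psi_2}\le CKb\sqrt{\log(em)},
\end{equation}
and the logarithm is known to be necessary; see Klochkov and Zhivotovskiy \cite{KZ} and Huang and Tikhomirov \cite{HT}. Our results say that for symmetric norms this loss does not grow when a point is replaced by an arbitrary set, while for general norms it becomes polynomial.

Several of our tools are borrowed. The variational formula \eqref{eq:S} is classical and is the basis of \cite{RU}. Starting a chain at a level determined by the confidence is standard; see \cite{Dirksen}. Bartl and Mendelson \cite{BM26} also control the links of a chain with the moment inequality of \cite{BBLM}. The separation of large coordinates in Lemma~\ref{lem:single} follows Mendelson \cite{Mendelson}; see also \cite{AV}. The new steps are to move the thresholds along the chain so that their tail levels stay comparable, and to treat all tail levels at once in Proposition~\ref{prop:increments}.

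\section{Preliminaries}

All functions of $x$ whose suprema we bound are continuous. By approximation, we may therefore assume that $T$ is finite. We write
$$
R:=\rad(T),\qquad\Gamma:=w(T)+uR,\qquad\xi_i(x):=\ip{A_i}{x},
$$
and assume $R>0$. We will pass between tails and moments in the usual way. For a random variable $Z\ge0$, the statement ``$Z\le C(\alpha+u\sigma)$ with probability at least $1-e^{-u^2}$ for all $u\ge1$'' is equivalent, up to the value of $C$, to ``$\|Z\|_{L^p}\le C(\alpha+\sqrt p\,\sigma)$ for all $p\ge1$''.

\subsection{Majorizing Measure Theorem, and the chain}\label{s:chain}

\begin{theorem}[Talagrand, see {\cite[Chapter~2]{Talagrand}}]
Every finite $T\subset\R^n$ has nested partitions $(\mathcal A_s)_{s\ge0}$ with $|\mathcal A_s|\le2^{2^s}$ such that
$$
\sum_{s\ge0}2^{s/2}\diam\mathcal A_s(x)\le Cw(T)\quad\text{for all }x\in T,
$$
where $\mathcal A_s(x)$ is the cell containing $x$.
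\end{theorem}

Given $u\ge1$, let $s_0$ be the integer with $u^2\le2^{s_0}<2u^2$. Mark one point in each cell. For $s>s_0$, let $\pi_sx$ be the marked point of $\mathcal A_s(x)$, and let $d_s(x)$ be the diameter of that cell. Put $\pi_{s_0}x:=0$ and $d_{s_0}(x):=2R$. Then $\pi_jx=x$ for all large $j$, and
\begin{equation}\label{eq:chain}
\|\pi_jx-\pi_sx\|_2\le d_s(x)\quad(j\ge s\ge s_0),\qquad\sum_{s>s_0}2^{s/2}d_{s-1}(x)\le C\Gamma.
\end{equation}
The cell $\mathcal A_s(x)$ determines $\pi_lx$ and $d_l(x)$ for all $s_0\le l\le s$. For union bounds over cells we will use
\begin{equation}\label{eq:union}
\sum_{s>s_0}3\cdot2^{2^s}e^{-4\cdot2^s}\le e^{-u^2}.
\end{equation}

\subsection{A moment inequality for suprema}

\begin{lemma}\label{lem:BBLM}
Let $X_{i,\ell}\in L^p$ be a function of the row $A_i$, where $p\ge2$ and $\ell$ runs over a countable set. Suppose that for one index $\ell$ all $X_{i,\ell}$ vanish. Put
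$$
W:=\sup_\ell\sum_i(X_{i,\ell}-\E X_{i,\ell}),\qquad\sigma^2:=\sup_\ell\sum_iX_{i,\ell}^2.
$$
Then $\|W\|_{L^p}\le\E W+C\sqrt p\,\|\sigma\|_{L^p}$.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that the index set is finite. Let $W^{(i)}$ be obtained from $W$ by replacing $A_i$ with an independent copy, and let $V^+:=\sum_i\E[(W-W^{(i)})_+^2\mid A]$. Theorem~2 of \cite{BBLM} states that $\|(W-\E W)_+\|_{L^p}\le C\sqrt p\,\|\sqrt{V^+}\|_{L^p}$. Bounding each $W^{(i)}$ from below by using the index that attains $W$, we get $V^+\le2\sigma^2+2\E\sigma^2$. Since $W\ge0$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:order}}\label{s:order}

By scaling, let $K=1$. Set
$$
M:=\sqrt{\log(em/r)}\ge1,\qquad J:=\{j\in\mathbb Z:\ r\le2^j<2m\}.
$$
The number $M$ is a truncation level. For $d>0$ and $\|v\|_2\le d$, let $H(v,d):=\sum_i(\xi_i(v)^2/d^2-M^2)_+$. Since $\E\exp(\xi_i(v)^2/d^2)\le2$ and $2me^{-M^2}\le r$, we have
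\begin{equation}\label{eq:trunc}
\E e^{H(v,d)}\le(1+2e^{-M^2})^m\le e^r,\qquad\sum_i\PP\{|\xi_i(v)|>Md\}\le r.
\end{equation}
The second bound holds for $d=0$ as well.

For an integer $k\ge1$, let $S_k(z):=z_1^*+\dots+z_k^*$, where $z_i^*:=0$ for $i>m$. Then
\begin{equation}\label{eq:S}
S_k(Ax)=\min_{t\ge0}\Big[kt+\sum_i(|\xi_i(x)|-t)_+\Big].
\end{equation}
We compare this with the deterministic quantity
\begin{equation}\label{eq:Sbar}
\bar S_k(x):=\min_{t\ge0}\Big[kt+\sum_i\E(|\xi_i(x)|-t)_+\Big].
\end{equation}
Both are non-decreasing in $k$. Both are seminorms in $x$, as one sees by adding the thresholds $t$. Define
\begin{gather*}
D_j(x):=\max_{1\le k\le2^j}|S_k(Ax)-\bar S_k(x)|,\qquad \nu_x(t):=\sum_i\PP\{|\xi_i(x)|>t\},\\
Y_x(t):=\sum_i\big[(|\xi_i(x)|-t)_+-\E(|\xi_i(x)|-t)_+\big].
\end{gather*}
The function $\nu_x$ is non-increasing, right-continuous and tends to zero.

Our goal is to bound $\sum_{j\in J}2^{-j}D_j(x)^2$ uniformly on $T$. For a given $j$, the links of the chain beyond level $j$ will be handled by the triangle inequality, and the earlier links by cancellation. We first deal with the later links.

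\begin{lemma}[Short sums]\label{lem:short}
Let $\|v\|_2\le d$ and $s\ge0$. With probability at least $1-e^{-4\cdot2^s}$,
$$
\Big(\sum_{j\in J,\ j<s}2^{-j}\big[S_{2^j}(Av)+\bar S_{2^j}(v)\big]^2\Big)^{1/2}\le CM2^{s/2}d.
$$
\end{lemma}

\begin{proof}
We may assume that $d>0$ and $r\le2^s$. Let $h_i:=(|\xi_i(v)|-Md)_+$ and $H:=H(v,d)$. Then $\|h\|_2^2\le d^2H$ and $\|h\|_1\le dH$. Also $\E H\le r$ by \eqref{eq:trunc} and Jensen's inequality. So for $k\ge r$,
$$
S_k(Av)\le kMd+S_k(h),\qquad\bar S_k(v)\le kMd+\E\|h\|_1\le2kMd.
$$
The terms $kMd$ contribute at most $CM2^{s/2}d$. Since $S_k(h)/k$ is non-increasing, Hardy's inequality gives
$$
\sum_{j\ge0}2^{-j}S_{2^j}(h)^2\le2\sum_{k\ge1}\big(S_k(h)/k\big)^2\le8\|h\|_2^2\le8d^2H.
$$
By \eqref{eq:trunc}, $H\le5\cdot2^s$ with the required probability.
\end{proof}

The next lemma reduces $D_j$ to the values of $Y$ at thresholds that few coordinates exceed.

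\begin{lemma}[Locating the threshold]\label{lem:threshold}
Let $y\in\R^n$ and $j\ge0$. With probability at least $1-e^{-4\cdot2^j}$,
$$
D_j(y)\le\sup\big\{|Y_y(t)|:\ t\ge0,\ \nu_y(t)\le8\cdot2^j\big\}.
$$
\end{lemma}

\begin{proof}
The numbers $t$ in the supremum form an interval $[\tau,\infty)$. It suffices to show that for all $k\le2^j$, the minima \eqref{eq:S} and \eqref{eq:Sbar} at $y$ can be restricted to this interval. This is clear if $\tau=0$. Otherwise, the number $N$ of indices with $|\xi_i(y)|\ge\tau$ satisfies $\E N=\lim_{t\uparrow\tau}\nu_y(t)\ge8\cdot2^j$, so
$$
\PP\{N<2^j\}\le e^{2^j}\E e^{-N}\le\exp\big(2^j-(1-e^{-1})\E N\big)\le e^{-4\cdot2^j}.
$$
On $(0,\tau)$, the two functions being minimized have slopes at most $k-N$ and $k-\E N$. If $N\ge2^j$, both are non-increasing there.
\end{proof}

The main step is a bound on the increments of $Y$ at all tail levels simultaneously.

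\begin{proposition}[Increments with shifted thresholds]\label{prop:increments}
Let $\|y\|_2,\|y'\|_2\le R$ and $\|y-y'\|_2\le d$. For $j\in J$, put
$$
W_j(y,y',d):=\sup\big\{|Y_y(t)-Y_{y'}(t+Md)|:\ t\ge0,\ \nu_y(t)+\nu_{y'}(t+Md)\le18\cdot2^j\big\}.
$$
For $p\ge2$, let $W:=\big(\sum_{j\in J,\ 2^j\ge p}2^{-j}W_j(y,y',d)^2\big)^{1/2}$. Then
$$
\|W\|_{L^p}\le CM\big(d\sqrt p+\sqrt{dR}\big).
$$
\end{proposition}

\begin{proof}
Throughout the proof, $j$ and $l$ run over the elements of $J$ with $2^j,2^l\ge p$. We may assume that there are such elements and that $d>0$. The numbers $t$ in the definition of $W_j$ form an interval $[\tau_j,\infty)$. Set
\begin{gather*}
f_i(t):=(|\xi_i(y)|-t)_+-(|\xi_i(y')|-Md-t)_+,\qquad G(t):=\sum_i\big(f_i(t)-\E f_i(t)\big),\\
\theta_i:=\max\big(|\xi_i(y)|,\,|\xi_i(y')|-Md\big),\qquad\rho_i:=Md+|\xi_i(y-y')|.
\end{gather*}
Then $W_j=\sup_{t\ge\tau_j}|G(t)|$. With $f_i'$ denoting the right derivative,
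\begin{equation}\label{eq:f}
|f_i(t)|\le\rho_i\one_{\{\theta_i>t\}},\qquad|f_i'(t)|\le\one_{\{\theta_i>t\}}.
\end{equation}
The function $\nu(t):=\sum_i\PP\{\theta_i>t\}$ satisfies
\begin{equation}\label{eq:nu}
\nu(t)\le18\cdot2^j\quad(t\ge\tau_j),\qquad\nu(t)\le4me^{-t^2/R^2}\quad(t\ge0).
\end{equation}

{\em Step 1: the variance at one level.} We claim that
\begin{equation}\label{eq:Q}
\|Q\|_{L^p}\le CMd,\quad\text{where } Q^2:=\max_j\,2^{-j}\sum_i\rho_i^2\one_{\{\theta_i>\tau_j\}}.
\end{equation}
Let $N_j:=|\{i:\theta_i>\tau_j\}|$ and $H:=H(y-y',d)$. From $\rho_i^2\le4M^2d^2+2(\xi_i(y-y')^2-M^2d^2)_+$ we get
$$
Q^2\le4M^2d^2\max_j2^{-j}(N_j+H).
$$
By \eqref{eq:nu}, $\E e^{N_j}\le\exp((e-1)\nu(\tau_j))\le e^{31\cdot2^j}$. Together with \eqref{eq:trunc}, the Cauchy--Schwarz inequality and $r\le2^j$, this yields $\E e^{(N_j+H)/2}\le e^{16\cdot2^j}$. Hence for $\lambda\ge1$,
$$
\PP\Big\{\max_j2^{-j}(N_j+H)>32+2\lambda\Big\}\le\sum_je^{-\lambda2^j}\le2e^{-\lambda p}.
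$$
So the maximum has $L^p$ norm at most $C$, and \eqref{eq:Q} follows.

{\em Step 2: the mean.} The function $G$ is Lipschitz and vanishes at infinity. Therefore
$$
W_j^2\le2\int_{\tau_j}^\infty|G(t)|\,|G'(t)|\,dt.
$$
For $t\ge\tau_j$, independence and \eqref{eq:f} give $\E G(t)^2\le2^j\E Q^2\le C2^jM^2d^2$ and $\E G'(t)^2\le\nu(t)$. By the Cauchy--Schwarz inequality,
$$
\E W^2\le CMd\int_0^\infty\sum_{j:\ \tau_j\le t}\sqrt{2^{-j}\nu(t)}\,dt.
$$
Every $j$ in the inner sum has $2^j\ge\max(r,\nu(t)/18)$. Summing the geometric series and using \eqref{eq:nu}, we bound the inner sum by
$$
C\min\big(1,\sqrt{\nu(t)/r}\big)\le C\min\big(1,e^{(M^2-t^2/R^2)/2}\big).
$$
The integral of the last function is at most $CMR$. Thus $\E W\le CM\sqrt{dR}$.

{\em Step 3: concentration.} By duality, $W$ is the supremum of $\sum_i(X_i-\E X_i)$ over
$$
X_i=\sum_jc_j2^{-j/2}f_i(t_j),\qquad\sum_jc_j^2\le1,\quad t_j\ge\tau_j.
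$$
By continuity, countably many choices suffice. For each of them, \eqref{eq:f} gives
$$
\sum_iX_i^2\le\sum_{j,l}|c_jc_l|\,2^{-(j+l)/2}\sum_i\rho_i^2\one_{\{\theta_i>\tau_{\min(j,l)}\}}\le Q^2\sum_{j,l}|c_jc_l|\,2^{-|j-l|/2}\le6Q^2.
$$
Lemma~\ref{lem:BBLM} and the first two steps complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Take the chain of Section~\ref{s:chain}. For $x\in T$, $s>s_0$ and $j\in J$, write $d_s=d_s(x)$ and
$$
v_s:=\pi_sx-\pi_{s-1}x,\qquad F_{s,j}:=
\begin{cases}
S_{2^j}(Av_s)+\bar S_{2^j}(v_s),&j<s,\\
W_j(\pi_sx,\pi_{s-1}x,d_{s-1}),&j\ge s.
\end{cases}
$$
For each $s>s_0$ and each cell of $\mathcal A_s$, we apply three estimates: Lemma~\ref{lem:short} to $v_s$, Lemma~\ref{lem:threshold} to $\pi_sx$ with $j=s$, and Proposition~\ref{prop:increments} with $p=2^s$ followed by Markov's inequality. Each fails with probability at most $e^{-4\cdot2^s}$. By \eqref{eq:union}, all of them hold with probability at least $1-e^{-u^2}$, and we work on this event. In particular,
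\begin{equation}\label{eq:link}
\Big(\sum_{j\in J}2^{-j}F_{s,j}^2\Big)^{1/2}\le CM\big(2^{s/2}d_{s-1}+\sqrt{d_{s-1}R}\big)\le CM\big(2^{s/2}d_{s-1}+2^{-s/2}R\big).
\end{equation}

We claim that for all $x\in T$ and $j\in J$,
\begin{equation}\label{eq:telescope}
D_j(x)\le\sum_{s>s_0}F_{s,j}.
\end{equation}
Since \eqref{eq:S} and \eqref{eq:Sbar} are seminorms, non-decreasing in $k$, we have
$$
D_j(x)\le D_j(\pi_{\max(j,s_0)}x)+\sum_{s>\max(j,s_0)}F_{s,j}.
$$
If $j\le s_0$, the first term is $D_j(0)=0$ and the claim follows.

Let $j>s_0$, and take any $t\ge0$ with $\nu_{\pi_jx}(t)\le8\cdot2^j$. Define thresholds backwards along the chain by
$$
t_j:=t,\qquad t_{s-1}:=t_s+Md_{s-1}\quad(s_0<s\le j).
$$
For $s_0\le s<j$ we have $t_s\ge t+Md_s$. So \eqref{eq:chain} and \eqref{eq:trunc} give
$$
\nu_{\pi_sx}(t_s)\le\nu_{\pi_jx}(t)+\sum_i\PP\{|\xi_i(\pi_sx-\pi_jx)|>Md_s\}\le8\cdot2^j+r\le9\cdot2^j.
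$$
Each point is compared directly with $\pi_jx$, so the errors $r$ do not accumulate. It follows that for $s_0<s\le j$, the number $t_s$ is admissible in the supremum defining $F_{s,j}$. As $Y_0\equiv0$,
$$
|Y_{\pi_jx}(t)|\le\sum_{s=s_0+1}^j\big|Y_{\pi_sx}(t_s)-Y_{\pi_{s-1}x}(t_s+Md_{s-1})\big|\le\sum_{s=s_0+1}^jF_{s,j}.
$$
By the conclusion of Lemma~\ref{lem:threshold}, the same sum bounds $D_j(\pi_jx)$. This proves \eqref{eq:telescope}.

Combining \eqref{eq:telescope}, Minkowski's inequality, \eqref{eq:link} and \eqref{eq:chain}, we obtain
\begin{equation}\label{eq:square}
\Big(\sum_{j\in J}2^{-j}D_j(x)^2\Big)^{1/2}\le CM\Gamma\quad\text{for all }x\in T.
\end{equation}

Now let $a\in\cD_r$ and $a_{m+1}:=0$. Summation by parts gives $\ip a{(Ax)^*}=\sum_{k\le m}(a_k-a_{k+1})S_k(Ax)$. Let $\kappa(a,x)$ be the same sum with $\bar S_k(x)$ in place of $S_k(Ax)$. Put $j_0:=\min J$, and split the indices into the blocks $k\le2^{j_0}$ and $2^{j-1}<k\le2^j$ for $j\in J\setminus\{j_0\}$. These blocks cover $[m]$, and the coefficients $a_k-a_{k+1}$ are non-negative. Hence
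$$
\big|\ip a{(Ax)^*}-\kappa(a,x)\big|\le a_1D_{j_0}(x)+\sum_{j\in J\setminus\{j_0\}}a_{2^{j-1}}D_j(x).
$$
We have $2^{j_0}a_1^2\le2$ because $2^{j_0}<2r$. Monotonicity gives $\sum_{j\in J\setminus\{j_0\}}2^ja_{2^{j-1}}^2\le4\|a\|_2^2\le4$. By the Cauchy--Schwarz inequality and \eqref{eq:square}, the right-hand side above is at most $CM\Gamma$.

The number $\kappa(a,x)$ is deterministic and does not depend on $u$. Integrating the tail bound, we see that it is within $CM(w(T)+R)$ of $\E\ip a{(Ax)^*}$. The theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:tail}}\label{s:main}

We first show that $Ax$ is close to a vector with the moment bounds required in \eqref{eq:typical}. Consider the compact convex set
$$
\cB:=\{z\in\R^m:\ |z|_{3p}\le\mu_{4p}\text{ for all }p\ge1\}.
$$
It is invariant under permutations and under decreasing the absolute values of coordinates. Distances below are Euclidean.

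\begin{lemma}[A single vector]\label{lem:single}
Let $x\in\R^n$ and $v\ge1$. With probability at least $1-9e^{-v}$,
$$
\dist\big(Ax,4\|x\|_2\cB\big)\le5K\sqrt v\,\|x\|_2.
$$
\end{lemma}

\begin{proof}
Assume $\|x\|_2=1$. Let $z:=(Ax)^*$ and $h_k:=\inf_{p\ge1}\mu_{4p}(em/k)^{5/(16p)}$. Then $h\in4\cB$, because
$$
|h|_{3p}^{3p}\le\mu_{4p}^{3p}\cdot\frac1m\sum_{k=1}^m(em/k)^{15/16}\le16e\,\mu_{4p}^{3p}.
$$
Markov's inequality gives $\PP\{|\xi_i(x)|>h_k\}\le(k/(em))^{5/4}$. Put $\phi(k):=k\log(em/k)$ and $\phi(0):=0$. This function increases on $\{0,\dots,m\}$, and it satisfies $\phi(k)\ge k$ and $\binom mk\le e^{\phi(k)}$. A union bound over $k$-element sets yields $\PP\{z_k>h_k\}\le e^{-\phi(k)/4}$.

Let $k_0$ be the largest $k\le m$ with $\phi(k)\le8v$. Then $z_k\le h_k$ for all $k>k_0$, except with probability at most $\sum_{k\ge1}e^{-v-k/8}\le8e^{-v}$. Moreover,
$$
\E\exp\Big(K^{-2}\sum_{k\le k_0}z_k^2\Big)\le\binom m{k_0}2^{k_0}\le e^{16v},
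$$
so $\sum_{k\le k_0}z_k^2\le17K^2v$ except with probability at most $e^{-v}$. When both bounds hold, $z$ is within distance $5K\sqrt v$ of the coordinatewise minimum of $z$ and $h$, which lies in $4\cB$.
\end{proof}

\begin{lemma}[All vectors]\label{lem:all}
For $u\ge1$, with probability at least $1-e^{-u^2}$,
$$
V:=\sup_{x\in T}\dist\big(Ax,12\|x\|_2\cB\big)\le CK\Gamma.
$$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:single} with $v=6\cdot2^s$ to all vectors $\pi_sx-\pi_lx$, where $x\in T$ and $s_0\le l<s$. For each cell of $\mathcal A_s$, the failure probability is at most $9se^{-6\cdot2^s}\le e^{-4\cdot2^s}$. By \eqref{eq:union}, all these estimates hold with probability at least $1-e^{-u^2}$.

Fix a nonzero $x\in T$, and let $\delta_s:=\|x-\pi_sx\|_2\le d_s(x)$. Put $l_0:=s_0$. As long as $\delta_{l_i}>0$, let $l_{i+1}$ be the first $s>l_i$ with $\delta_s\le\delta_{l_i}/2$. The process terminates, and $x$ is the sum of the vectors $y_i:=\pi_{l_{i+1}}x-\pi_{l_i}x$. By construction,
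$$
\|y_i\|_2\le\tfrac32\delta_{l_i}\le3\,d_{l_{i+1}-1}(x),\qquad\sum_i\|y_i\|_2\le3\delta_{s_0}=3\|x\|_2.
$$
Each $Ay_i$ is within distance $CK2^{l_{i+1}/2}\|y_i\|_2$ of $4\|y_i\|_2\cB$. Summing over $i$, and using the convexity of $\cB$ and \eqref{eq:chain}, we obtain the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Let $k_l:=\lceil m\exp(-4^l)\rceil$ for $l\ge0$, and define
$$
U:=bZ_{k_0}+\sum_{l\ge1}\omega(2^{l-1})Z_{k_l}.
$$
Fix a nonzero $x\in T$, and write $z:=(Ax)^*$ and $q:=\E z$.

{\em Step 1: testing against norming functionals.} We claim that
\begin{equation}\label{eq:test}
|\ip a{z-q}|\le U
\end{equation}
whenever $a=a^*$ is a norming functional of a typical vector. Since $k_l=1$ for large $l$, the vector $a$ is the sum of the layers
$$
a_i^{(0)}:=\min(a_i,a_{k_0}),\qquad a_i^{(l)}:=\min(a_i,a_{k_l})-\min(a_i,a_{k_{l-1}})\quad(l\ge1).
$$
Each $a^{(l)}$ is non-negative, non-increasing, and constant on its first $k_l$ coordinates. Hence $a^{(l)}\in\|a^{(l)}\|_2\,\cD_{k_l}$. We have $\|a^{(0)}\|_2\le b$. For $l\ge1$, the vector $a^{(l)}$ is dominated by $a$ and has at most $k_{l-1}-1\le m\exp(-4^{l-1})$ nonzero coordinates. So $\|a^{(l)}\|_2\le\omega(2^{l-1})$, and \eqref{eq:test} follows from the definition of $Z_r$.

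{\em Step 2: two typical vectors.} H\"older's inequality $\E\xi^2\le(\E|\xi|)^{2/3}(\E\xi^4)^{1/3}$ and isotropy give $|q|_1=\frac1m\sum_i\E|\xi_i(x)|\ge\mu_4^{-2}\|x\|_2$. Jensen's inequality gives $|q|_{3p}\le\mu_{3p}\|x\|_2$. Thus $q/\|x\|_2$ is typical.

Rearrangement does not increase Euclidean distances, so there is a non-negative, non-increasing vector $z'\in12\|x\|_2\cB$ with $\|z-z'\|_2\le V$. Let $\one$ be the all-ones vector. Since $\one/\sqrt m\in\cD_m$, we have $|z'|_1\ge|q|_1-(Z_m+V)/\sqrt m$. Put
$$
z'':=z'+\lambda\one,\quad\text{where }\lambda:=\big(\mu_4^{-2}\|x\|_2-|z'|_1\big)_+\le\min\Big(\|x\|_2,\frac{Z_m+V}{\sqrt m}\Big).
$$
Because $\mu_{4p}\ge1$, the vector $z''/\|x\|_2$ is typical. Also $\|z-z''\|_2\le\eta:=2V+Z_m$.

{\em Step 3: conclusion.} The vectors $q$ and $z''$ are non-negative and non-increasing. By the symmetry of the norm and the rearrangement inequality, they have norming functionals $a$ and $a''$ with the same two properties. Using \eqref{eq:test}, we find
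\begin{gather*}
\|z\|\ge\ip az\ge\|q\|-U,\\
\|z\|\le\ip{a''}{z''}+b\eta\le\ip{a''}{z}+2b\eta\le\|q\|+U+2b\eta.
\end{gather*}
Since $\|z\|=\|Ax\|$ and $\|q\|$ is deterministic,
\begin{equation}\label{eq:final}
\sup_{x\in T}\big|\|Ax\|-\E\|Ax\|\big|\le(U+2b\eta)+\E(U+2b\eta).
\end{equation}
Note that $\sqrt{\log(em/k_l)}\le2^{l+1}$. Theorem~\ref{thm:order}, Lemma~\ref{lem:all} and the triangle inequality in $L^p$ give, for all $p\ge1$,
$$
\|U+2b\eta\|_{L^p}\le CK\Big(b+\sum_{l\ge1}2^l\omega(2^{l-1})\Big)\big(w(T)+\sqrt p\,R\big).
$$
As $\omega$ is non-increasing, the sum is at most $4\int_0^\infty\omega(s)\,ds$. The theorem follows from \eqref{eq:final} and Markov's inequality with $p=u^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}

\subsection{The lower bound}
The norm will be a maximum of many seminorms. Each point of $T$ is a small perturbation of one fixed vector, and the perturbation determines which seminorm attains the maximum.

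Let $\eps:=m^{-1/4}$, $\Delta:=m^{1/4}/60$ and $N:=\lfloor e^{\Delta^2/2}\rfloor$. Consider the subsets of $[m]$ that contain exactly one element of each pair $\{2i-1,2i\}$. Starting from two complementary sets, take a maximal family of such subsets in which $|I\setminus I'|\ge m/8$ for all distinct members. By Hoeffding's inequality, each member excludes at most a fraction $e^{-m/16}$ of the candidates. So for large $m$ the family has at least $N$ members. Keep $N$ of them, $I_1,\dots,I_N$, including the two complementary sets, and define
$$
h_j(z):=m^{-1/2}\sum_{i\in I_j}|z_i|,\qquad\|z\|:=\max_{j\le N}h_j(z).
$$
This is a norm, it is invariant under sign changes, and $\|z\|\le\|z\|_2$.

Let $A$ have independent entries and columns indexed by $0,1,\dots,N$. If $l\ge1$ and $i\in I_l$, let $A_{il}$ be a random sign. Let every other entry equal $0$ with probability $1/2$, and $\pm\sqrt2$ with probability $1/4$ each. Put
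$$
x_l:=e_0+\eps e_l,\qquad T:=\{x_1,\dots,x_N\}.
$$
Then $\gamma(T)\le1+\eps\sqrt{2\log(2N)}\le C$. Since $A_{il}$ is symmetric and $|\eps A_{il}|\le\sqrt2$,
\begin{equation}\label{eq:cond}
\E\big[\,|(Ax_l)_i|\;\big|\;A_{i0}\big]=
\begin{cases}
\sqrt2,&A_{i0}\ne0,\\
\eps,&A_{i0}=0,\ i\in I_l,\\
\eps/\sqrt2,&A_{i0}=0,\ i\notin I_l.
\end{cases}
\end{equation}
Thus $\alpha:=\E h_l(Ax_l)$ does not depend on $l$, and for $j\ne l$,
$$
\E h_j(Ax_l)=\alpha-\frac{\eps(1-2^{-1/2})}{2\sqrt m}\,|I_j\setminus I_l|\le\alpha-\Delta.
$$
By Hoeffding's inequality, $h_j(Ax_l)$ exceeds its mean by more than $t\ge0$ with probability at most $e^{-t^2/2}$. Therefore
$$
\PP\{\|Ax_l\|>\alpha+t\}\le e^{-t^2/2}+Ne^{-(t+\Delta)^2/2}\le2e^{-t^2/2},
$$
and so $\E\|Ax_l\|\le\alpha+3$ for every $l$.

Let $\sigma_i:=1$ if $A_{i0}\ne0$, and $\sigma_i:=-1$ otherwise. These are independent random signs. Conditioning on column $0$ and using Jensen's inequality and \eqref{eq:cond}, we obtain
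$$
\E\max_l\|Ax_l\|\ge\E\max_lh_l(Ax_l)\ge\alpha+\frac{\sqrt2-\eps}{2\sqrt m}\,\E\max_l\sum_{i\in I_l}\sigma_i.
$$
Sudakov minoration for Bernoulli processes \cite[Chapter~6]{Talagrand} states that $N$ vectors $t_l\in[-1,1]^m$ with pairwise Euclidean distances at least $\delta$ satisfy $\E\max_l\ip\sigma{t_l}\ge c\min(\delta\sqrt{\log N},\delta^2)$. The indicator vectors of the sets $I_l$ qualify with $\delta=\sqrt m/2$. Hence $\E\max_l\|Ax_l\|\ge\alpha+cm^{1/4}$, which proves part (1) for large $m$. \qed

\subsection{The upper bound}
Let $\eps:=\gamma(T)(\log(em)/m)^{1/4}\le\gamma(T)$. By Sudakov's inequality (see \cite[Chapter~7]{HDP}), $T$ contains an $\eps$-net $\mathcal N$ with $\log|\mathcal N|\le C\gamma(T)^2/\eps^2$. By \eqref{eq:convex},
$$
\E\max_{x\in\mathcal N}\big|\|Ax\|-\E\|Ax\|\big|\le CKbR\sqrt{\log(em)}\,\gamma(T)/\eps.
$$
Let $T':=\{v\in T-T:\|v\|_2\le\eps\}$. Passing from $\mathcal N$ to $T$ costs at most $2b\,\E\sup_{v\in T'}\|Av\|_2$. Since $\rad(\cB)\le\mu_4\sqrt m\le CK\sqrt m$, Lemma~\ref{lem:all} bounds this by $CKb(\eps\sqrt m+\gamma(T))$. With our choice of $\eps$, both contributions are at most $CKb\,(m\log(em))^{1/4}\gamma(T)$. \qed

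\section{Further Thoughts}\label{s:further}

The logarithmic factors in our bounds are already needed for $n=1$ and $T=\{1\}$. The examples are two-valued distributions, like those in \cite{JLPY,HT}.

For Theorem~\ref{thm:order}, let $r$ be an integer. Let the entries of $A$ equal $M=\sqrt{\log(em/r)}$ with probability $r/(em)$, and $0$ otherwise. Then \eqref{eq:A} holds with $K=1$. For $a=r^{-1/2}(e_1+\dots+e_r)$ we have $\ip a{A^*}=M\min(N,r)/\sqrt r$, where $N$ is binomial with mean $r/e$. The mean absolute deviation of $\min(N,r)$ is at least $c\sqrt r$. For large $r$ this follows from the Berry--Esseen theorem, and for bounded $r$ from the events $N=0$ and $N\ge1$. Thus $\E Z_r\ge cM$.

For $\ell_p$ norms, fix $K\ge e^8$. Let the entries of $A$ be i.i.d.\ and symmetric, with absolute value $\lambda\in[1,\sqrt m]$ with probability $1/m$, and $\sigma$ otherwise. Here $\sigma\in[0,1]$ is chosen to make the variance one. If $m\ge4$ and $\lambda^2\le\frac12K^2\log m$, then \eqref{eq:A} holds. With probability at least $1/4$ no entry is large, and then $\|A\|_p=\sigma m^{1/p}$. With probability at least $1/2$ some entry is large, and then $\|A\|_p\ge\lambda$. Hence
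$$
\E\big|\|A\|_p-\E\|A\|_p\big|\ge\lambda/8\quad\text{whenever }\sigma m^{1/p}\le\lambda/2.
$$
All these conditions are met by the following choices:
\begin{itemize}
\item for $2\le p\le4$, take $m=\lfloor K^2\log K\rfloor$ and $\lambda=\sqrt m$, so that $\sigma=0$;
\item for $4<p<\infty$, take $m=\lfloor(K\sqrt p)^p\rfloor$ and $\lambda^2=\frac12K^2\log m$;
\item for $p=\infty$, take any $m\ge K^4$ and $\lambda^2=\frac12K^2\log m$.
\end{itemize}
In the first two cases $\lambda\ge cK\sqrt{p\log(Kp)}$, so no bound independent of $m$ can improve the second line of \eqref{eq:lp}. The third case shows that Theorem~\ref{thm:main} combined with \eqref{eq:beta} is sharp for $\ell_\infty$.

Some questions remain. We have not shown that $\beta$ is the best constant for each individual symmetric norm. The two parts of Theorem~\ref{thm:general} differ by a factor $(\log m)^{1/4}$. Finally, the entries of the matrix in part (1) follow two different laws, and we do not know whether a polynomial loss can occur with i.i.d.\ entries.

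\end{document}
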